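# A Riemann–Roch theorem for tropical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Norine asked whether their Riemann–Roch theorem for graphs extends to simplicial complexes of higher dimension. Cartwright conjectured a precise statement in dimension two. We disprove his conjecture, and we prove a corrected form of it for all tropical surfaces with connected links and ℚ-Cartier canonical divisor. The correction is independent of the divisor, and our counterexample attains the corrected bound. We also extend the Baker–Norine rank formula to these surfaces, and obtain an exact identity $h^0-h^1+h^2=\chi$ for two classes of them.

## 1. Introduction

### 1.1 Previous results

For a divisor $D$ on a graph of genus $g$, Baker and Norine [BN] proved
$$r(D)-r(K-D)=\deg D+1-g. \tag{1.1}$$
They deduced this from the rank formula
$$r(D)+1=\min_{D'\sim D,\ \nu}\deg^+(D'-\nu), \tag{1.2}$$
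where $\nu$ runs over the divisors attached to orderings of the vertices.

The theorem has been extended to metric graphs [GK, MZ], weighted graphs [AC], metrized complexes of curves [AB], and certain lattices and digraphs [AM, AsB]. It now also has cohomological interpretations [FF, KR]. All these results are analogues of Riemann–Roch for curves.

In [BN, §5.2] Baker and Norine ask for a version on higher-dimensional complexes. Cartwright [C1] defined an invariant $h^0$ on tropical complexes which equals $r+1$ on graphs. He conjectured [C1, Conjecture 3.6] that in dimension two
$$h^0(D)+h^0(K-D)\ \ge\ \mathrm{RR}(D):=\tfrac12 D\cdot(D-K)+\chi(X), \tag{1.3}$$
where $\chi(X)$ is the topological Euler characteristic.

Sumi proved (1.3) for tropical abelian surfaces [S1] and smooth tropical toric surfaces [S2], by computing $h^0$ explicitly. Cartwright proved a Noether formula [C2]. Tsutsui [T] expressed Riemann–Roch numbers of tropical curves and of certain integral affine manifolds through local Morse data. I know of no earlier lower bound of Riemann–Roch type for $h^0$ on general tropical surfaces.

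### 1.2 Setting

Let $X$ be a finite connected two-dimensional simplicial complex in which every vertex has connected link. Let $\deg e\geq 1$ be the number of triangles containing the edge $e$. Each oriented edge carries an integer $b(v,w)$, with
$$b(v,w)+b(w,v)=-\deg(vw).$$
Let $M_v$ be the adjacency matrix of the link of $v$, with diagonal entries $b(v,w)$. We require each $M_v$ to have exactly one positive eigenvalue. This is a *tropical surface* in the sense of [C2].

Each triangle is identified with the standard lattice triangle. A *divisor* is a finite integer combination of segments of rational slope. A *PL function* is continuous and piecewise affine with integer gradients. A *ℚ-PL function* may have rational gradients.

Inside a triangle, $\operatorname{div}f$ is the corner locus of $f$ with its lattice multiplicities, positive where $f$ is convex. Along an edge $vw$ lying in triangles $vwu_j$, its coefficient is $b(v,w)\xi+\sum_j\eta_j$. Here $\xi$ and $\eta_j$ are the derivatives of $f$ in the directions $w-v$ and $u_j-v$.

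A divisor is *Cartier* if it is locally of the form $\operatorname{div}f$. Put $K=\sum_e(\deg e-2)[e]$. We assume throughout that a positive multiple of $K$ is Cartier, so that $\mathrm{RR}(D)$ is defined.

A *section* of $D$ is a PL function $s$ with $D+\operatorname{div}s\ge0$. Local sections are defined in the same way. A finite set $P\subset X$ *blocks* $D$ if no section $s$ has $P\subset\operatorname{supp}(D+\operatorname{div}s)$. Then $h^0(D)$ is the least size of a blocking set. Cartwright uses only rational points. Lemma 3.2 shows that this makes no difference, which confirms [C1, Conjecture 3.2] for our surfaces.

### 1.3 New results

Fix $D$, and let $\varphi$ be a piecewise affine function.

- A point $x$ is a *pit* of $\varphi$ if some local section $s$ of $D$ touches $\varphi$ from below at $x$. That is, $s\le\varphi$ near $x$ and $s(x)=\varphi(x)$.
- A pit is *simple* if it lies in an open triangle, off $\operatorname{supp}D$, and only one germ $s$ touches there. This germ is affine, since each affine piece of a touching convex germ also touches.
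- A *(simple) peak* is a (simple) pit of $-\varphi$ for the divisor $K-D$.

**Theorem A (rank formula).** *For every divisor $D$, the number $h^0(D)$ is finite. It equals the least number of pits of a ℚ-PL function all of whose pits are simple.*

Call a nonempty union of triangles of $X$ a *shell* if each of its edges lies in at least two of its triangles. A finite set *pierces* $X$ if it meets the interior of some triangle of every shell. Let $c(X)$ be the least size of a piercing set. Removing the corresponding open triangles leaves a complex that collapses to a graph. The genus $g$ of this graph satisfies $1-g=\chi(X)-c(X)$.

In §2 we define a local defect $\delta(v)\in\mathbb Z_{\ge0}$, and we put $\delta(X)=\sum_v\delta(v)$. The defect vanishes at smooth (matroidal) points, whether or not the matroid is realizable. It also vanishes whenever $M_v$ is the intersection matrix of smooth rational curves on a smooth projective rational surface.

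**Theorem B (Riemann–Roch inequality).** *For every Cartier divisor $D$,*
$$h^0(D)+h^0(K-D)\ \ge\ \mathrm{RR}(D)-c(X)-\delta(X)\ =\ \tfrac12D\cdot(D-K)+1-g-\delta(X).$$
*More precisely, if $P$ blocks $D$, $Q$ blocks $K-D$, and $P$ pierces $X$, then*
$$|P|+|Q|\ge \mathrm{RR}(D)-\delta(X). \tag{1.4}$$
*If $X$ is a closed topological surface, the piercing hypothesis and the term $c(X)$ can be omitted.*

So when $\delta(X)=0$, conjecture (1.3) holds on closed surfaces and on complexes that collapse to a graph. In these cases there is also an exact identity. In §5.4 we define $h^1(D)$ as the least number of saddles of a Morse function for $D$. We also define there a local condition, *tameness*, which holds for closed surfaces and for products of graphs.

**Theorem C (Riemann–Roch identity).** *Let $X$ be tame with $\delta(X)=0$. Suppose that $X$ is a closed topological surface or that $c(X)=0$. For every Cartier divisor $D$ with rational vertices, some Morse function has exactly $h^0(D)$ pits and exactly $h^0(K-D)$ peaks. Consequently*
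$$h^0(D)-h^1(D)+h^0(K-D)=\tfrac12D\cdot(D-K)+\chi(X).$$

**Theorem D (the correction is needed).** *Conjecture (1.3) is false. On the tropical complex of a semistable degeneration of quartic K3 surfaces, with $K\sim0$, $\delta(X)=0$ and $c(X)=1$, there is a Cartier divisor with $h^0(D)=h^0(K-D)=0$ and $\mathrm{RR}(D)=1$.*

To compare with [BN], take a graph and $\varphi=f+\varepsilon$, with $f$ integer-valued and $\varepsilon$ small and injective on the vertices. Let $\nu$ be the divisor of the ordering given by $\varepsilon$. The pits are the vertices where $D+\operatorname{div}f-\nu$ is positive, and the peaks are those where it is negative. Thus Theorem A is the two-dimensional form of (1.2), and Theorem C is that of (1.1).

The proofs use Perron's method from potential theory, Laufer's algorithm [L], and Banchoff's count of critical points [Ba]. Reading $\mathrm{RR}(D)$ as a count of critical points is in the spirit of [T].

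## 2. Local theory

### 2.1 Fans

A *fan* at $x\in X$ is a subdivision of the germ of $X$ at $x$ into unimodular cones, each lying in a triangle. Let $L$ be its set of rays, identified with their primitive vectors. A function that is linear on the cones has a slope vector $a\in\mathbb R^L$. For a divisor $E$ supported on the rays near $x$, let $E_x\in\mathbb Z^L$ be its coefficient vector.

We use the following facts from [C2, §2].

- The divisor of the function with integer slope vector $a$ has coefficient vector $Ma$. Here $M$ is a symmetric integer matrix with exactly one positive eigenvalue. Its off-diagonal part is the adjacency matrix of the rays.
- Every refinement of a fan is obtained by repeatedly inserting the ray $\rho+\rho'$ in a cone $\langle\rho,\rho'\rangle$. Each insertion changes $M$ as blowing up a point of intersection of two curves changes an intersection matrix.
- If $D$ is Cartier, then $D_x=M\gamma_x$ for an integer vector $\gamma_x$, and $D\cdot E=\sum_x\gamma_x\cdot E_x$.

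Links are connected, so Perron–Frobenius gives a vector $h>0$ with $Mh=\lambda h$ and $\lambda>0$. Hence
$$D_x+MB\ge0\quad\Longrightarrow\quad \lambda\,h\cdot B\ge-h\cdot D_x. \tag{2.1}$$
For such $B$, an upper bound on all entries therefore gives a lower bound on all entries.

Given $D$, fix a subdivision $\Pi$ of $X$ into convex polygons with rational slopes, whose edges support $D$. We call the polygons *cells*. Consecutive edges of a cell may be collinear. Local sections of $D$ and of $K-D$ are convex on each cell. A fan is *adapted* if its rays include the edges of $\Pi$ at $x$. Whenever $D$ is involved, fans are assumed adapted.

**Lemma 2.1.**

(a) *The slopes $B$ of a local section along the rays of a fan satisfy $D_x+MB\ge0$. Hence a function linear on the cones, with slopes $a$, has a pit at $x$ if and only if some integer vector $B\le a$ satisfies $D_x+MB\ge0$.*

(b) *Let $x$ be an inner point of a segment of rational direction in a closed cell. Suppose the left and right derivatives of $\varphi$ at $x$ along the primitive direction lie in one interval $(n,n+1)$, with $n\in\mathbb Z$. Then $x$ is not a pit.*

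*Proof.* (a) Let $\bar s$ be linear on the cones and agree with the section $s$ on the rays. By convexity $\bar s\ge s$ near $x$. So $\operatorname{div}(\bar s-s)\ge0$ along each ray.

(b) A touching section would satisfy $\varphi'_-\le s'_-\le s'_+\le\varphi'_+$, with $s'_\pm$ integers. ∎

### 2.2 The local Euler characteristic

For $A\in\mathbb Z^L$ put
$$\chi_x(A)=1+\tfrac12\sum_\rho A_\rho\big((MA)_\rho+M_{\rho\rho}+2\big)=1+\tfrac12A^{T}M(A+\mathbf 1)-\tfrac12A\cdot K_x .$$
Then $\chi_x(0)=1$, and for each standard basis vector $e_\rho$,
$$\chi_x(A)-\chi_x(A-e_\rho)=(MA)_\rho+1. \tag{2.2}$$

An *upper set* is a nonempty proper subset $\mathcal T\subset\mathbb Z^L$ that is closed under adding each $e_\rho$. Its *rim* is
$$\partial\mathcal T=\{A\notin\mathcal T:\ A+e_\rho\in\mathcal T\text{ for some }\rho\}.$$
The *defect* of the fan is the least integer $\delta\ge0$ such that $\chi_x\le\delta$ on the rim of some upper set. Let $\delta(x)$ be the least defect of a fan at $x$.

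**Lemma 2.2.** *The defect of a fan is finite and does not increase under refinement. It is zero in each of the following cases.*

(i) *$M$ is the intersection matrix of smooth rational curves $C_\rho$ on a smooth projective rational surface $Z$.*

(ii) *The fan refines the Bergman fan of a simple matroid of rank three.*

(iii) *$x$ is not a vertex of $X$.*

*Proof.* Write $K_x=M\kappa$ with $\kappa$ rational, and put $w=(\mathbf 1-\kappa)/2$. Then $\chi_x(A)$ is a constant plus $\frac12(A+w)^TM(A+w)$. On the rim of $\{h\cdot A\ge0\}$ the quantity $h\cdot A$ is bounded, and $M$ is negative semidefinite on $h^\perp$. So $\chi_x$ is bounded above on this rim.

Now insert a ray $\rho+\rho'$ and give it the coordinate $A_\rho+A_{\rho'}-m$. The new value of $\chi_x$ is $\chi_x(A)-m(m+1)/2\le\chi_x(A)$. Pulling back an upper set along the coordinate projection shows that the defect does not increase.

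(i) Let $\mathcal T$ consist of the $A$ for which $C_A=\sum A_\rho C_\rho$ is linearly equivalent to an effective divisor. Let $A\in\partial\mathcal T$. If $h^0(K_Z-C_A)>0$, then $h^0(K_Z+C_\rho)>0$ for some $\rho$. This is impossible by adjunction, because $h^0(K_Z)=h^0(K_{C_\rho})=0$. Classical Riemann–Roch now gives $\chi_x(A)=-h^1(Z,C_A)\le0$.

(ii) The rays of the Bergman fan are the elements $i$ and the rank-two flats $F$. Adjacency is incidence, $M_{FF}=-1$, and $M_{ii}=1-\#\{F\ni i\}$. Put $d=\sum_iA_i$ and $m_F=\sum_{i\in F}A_i-A_F$. Checking (2.2) gives
$$\chi_x(A)=\tfrac12(d+1)(d+2)-\tfrac12\sum_Fm_F(m_F+1).$$
Take $\mathcal T=\{d\ge0\}$, whose rim is $\{d=-1\}$.

(iii) Inside a triangle, apply (i) to the toric surface of the fan. Inside an edge, every fan refines one with a single inner ray in each adjacent half-plane. For that fan, apply (i) to a Hirzebruch surface with two disjoint sections and one fibre for each half-plane. ∎

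Let $D$ be Cartier, and let $\varphi$ be linear on the cones of a fan, with no integer slope $a_\rho$. Its *index* at $x$ is
$$\operatorname{ind}_\varphi(x)=\chi_x(A),\qquad A=\gamma_x+\lfloor a\rfloor .$$
This does not depend on the choice of $\gamma_x$, because $K_x=M\kappa$.

**Lemma 2.3.** *Let $\mathcal T$ be an upper set with $\chi_x\le\delta$ on its rim.*

(a) *We have $\operatorname{ind}_\varphi(x)\le\delta$, unless either $x$ is a pit and $A\in\mathcal T$, or $x$ is a peak and $A\notin\mathcal T\cup\partial\mathcal T$.*

(b) *At a simple pit or a simple peak, $\operatorname{ind}_\varphi(x)\le1$.*

*Proof.* By Lemma 2.1, $x$ is a pit exactly when some integer vector $N\le A$ has $MN\ge0$. Since $\lfloor-a\rfloor=-\lfloor a\rfloor-\mathbf 1$, it is a peak exactly when some integer vector $N\ge A$ has $(MN)_\rho\le-M_{\rho\rho}-2$ for all $\rho$.

We use Laufer's algorithm. Start at $N=A$, cycle through the rays, and subtract $e_\rho$ whenever $(MN)_\rho<0$. By (2.2), $\chi_x(N)$ never decreases.

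(a) The case $A\in\partial\mathcal T$ is immediate.

Suppose $A\in\mathcal T$ and $x$ is not a pit. Then the algorithm never stops. If one coordinate tends to $-\infty$, so does each adjacent coordinate $\rho$, since otherwise $(MN)_\rho\to-\infty$. So all coordinates tend to $-\infty$, and $N$ leaves $\mathcal T$. Its first value outside $\mathcal T$ lies on the rim, which gives $\chi_x(A)\le\delta$.

Suppose $A\notin\mathcal T$ and $x$ is not a peak. Now add $e_\rho$ whenever $(MN)_\rho\ge-M_{\rho\rho}-1$. Again $\chi_x(N)$ never decreases, and all coordinates tend to $+\infty$. The last value of $N$ outside $\mathcal T$ lies on the rim.

(b) Here $K_x=0$, and we take $\gamma_x=0$. Suppose $N_0\le A$ and $MN_0\ge0$. The algorithm stays above $N_0$, because $N\ge N_0$ and $N_\rho=(N_0)_\rho$ imply $(MN)_\rho\ge0$. So at a pit it stops at the slope vector $N$ of a touching section. If the pit is simple, this section is affine, so $MN=0$ and $\chi_x(A)\le\chi_x(N)=1$. For peaks, use $\chi_x(-\mathbf 1-A)=\chi_x(A)$. ∎

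## 3. Proof of Theorem A

In this section $D$ need not be Cartier. For a function $u$ that is convex on each cell, let $u'(z;\rho)$ be its one-sided directional derivative. Consider the condition:

(∗) At each $z$ with $u(z)>-\infty$, and for each fan at $z$, some integer vector $B$ satisfies $D_z+MB\ge0$ and $B_\rho\le u'(z;\rho)$ for all $\rho$.

Sections satisfy (∗) by Lemma 2.1.

**Lemma 3.1.** *Let $u:X\to[-\infty,0]$ be convex on each closed cell, attain the value $0$, and satisfy (∗). Then $u$ is a section of $D$. Its gradients are bounded in terms of $X$, $\Pi$ and $D$ only.*

*Proof.* All bounds below are independent of $u$.

*Vertices.* At each vertex $v$ of $\Pi$, fix a fan with a ray inside each adjacent cell. Since $u\le0$, a lower bound on $u(v)$ gives an upper bound on all $u'(v;\rho)$. By (∗) and (2.1), it then gives a lower bound on them too. By convexity it gives a lower bound on $u$ at the adjacent vertices.

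Convexity also shows that $u$ vanishes at some vertex. So these bounds hold at all vertices. Thus $u$ is uniformly bounded and Lipschitz on the edges of $\Pi$. It is finite at an interior point of each cell, and hence finite everywhere.

*Edges.* Let $z$ be an inner point of an edge $e$ at which $u|_e$ is differentiable, with slope $\xi$. Let $v$ be the nearer end of $e$. In each cell containing $e$, let $\rho_j$ be the ray adjacent to $e$ in the fan at $v$. A segment of fixed length from $z$ in direction $\rho_j$ stays in that cell. So $\eta_j=u'(z;\rho_j)$ is bounded above.

Apply (∗) to the fan at $z$ consisting of the $\rho_j$ and the two directions $\pm$ along $e$. The row of $\rho_j$ says $B_++B_-\ge0$, so $B_\pm=\pm\xi$. The row of $+$ then gives
$$D(e)+\beta\xi+\sum_j\eta_j\ge0, \tag{3.1}$$
where $\beta$ is the diagonal entry of $e$ in the fan at $v$. Hence each $\eta_j$ is bounded below. On each half-plane, $u'(z;\cdot)$ is sublinear, and it is linear on the boundary line. It is therefore linear, with bounded gradient.

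*Cells.* In a cell, choose two directions parallel to none of its sides. All but countably many chords in these directions end at two points of the kind just considered. So $u$ is uniformly Lipschitz on these closed chords. Since $u$ is continuous on the open cell, it is uniformly Lipschitz there. Its Lipschitz extension agrees with $u$ on a dense subset of the boundary, and hence on the whole boundary.

At an interior point where $u$ is differentiable, (∗) for the fan of coordinate quadrants shows that the gradient is integral. So on each cell $u$ is the maximum of boundedly many affine functions with integer gradients. Convexity and (3.1) give $D+\operatorname{div}u\ge0$. ∎

In particular, inside a fixed open cell, the divisor of any section lies on boundedly many lines. Sufficiently many points of that cell, no three collinear, therefore block $D$. So $h^0(D)<\infty$.

**Lemma 3.2.** *Every sufficiently small perturbation of a blocking set is blocking.*

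*Proof.* Let $P_k\to P$, and let $s_k$ be sections with $P_k\subset\operatorname{supp}(D+\operatorname{div}s_k)$ and $\max s_k=0$. We show that $P$ does not block $D$.

By Lemma 3.1 we may assume that $s_k\to s$ uniformly. At any point $z$, the slope vectors $B^k$ of $s_k$ are bounded and integral. By convexity, $\limsup_k B^k_\rho\le s'(z;\rho)$. So $s$ satisfies (∗) and is a section.

Suppose $D+\operatorname{div}s$ vanishes near some $p\in P$. Take a fan $\Sigma$ at $p$, and refine it to $\Sigma'$ by inserting a ray in every cone. Near $p$, the function $s$ is linear on the cones of $\Sigma$. Its slope vector $B$ on $\Sigma'$ satisfies $D_p+MB=0$.

Fix a small $r>0$. For each ray $\rho$ of $\Sigma'$, the slopes of $s_k$ on $[p,p+r\rho]$ are integers bounded above by
$$\big(s_k(p+2r\rho)-s_k(p+r\rho)\big)/r,$$
which tends to $B_\rho$. So for large $k$ these slopes are at most $B_\rho$. At $p$ we then have $B^k\le B$ and $M(B^k-B)\ge0$. Pairing with $h$ gives $B^k=B$. Hence $s_k-s$ is constant on all these segments.

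For a cone $\langle\rho,\rho'\rangle$ of $\Sigma$, consider the triangle with vertices $p$, $p+r\rho$, $p+r\rho'$. The convex function $s_k-s$ takes the same value at its three vertices and at an interior point, so it is constant on the triangle. Thus $D+\operatorname{div}s_k$ vanishes on a fixed neighbourhood of $p$ for all large $k$. This is a contradiction. ∎

Let $P$ be a finite set of points in open cells. Call $\varphi$ *good* at $x$ if $x$ is not a pit, or if $x\in P$ and $x$ is a simple pit.

**Proposition 3.3.** *If $P$ blocks $D$, then some ℚ-PL function is good everywhere.*

*Proof.* Suppose not. Let $\mathcal F$ be the set of ℚ-PL functions $\varphi\le0$ that are good wherever $\varphi<0$. It contains $0$. It is closed under minima, since a germ touching $\min(\varphi,\varphi')$ from below touches whichever function attains the minimum.

Each member of $\mathcal F$ vanishes somewhere. By compactness, the upper semicontinuous function $u=\inf\mathcal F$ attains the value $0$. We show that $u$ is a section whose divisor contains $P$.

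*Step 1: comparison.* Let $U$ be an open polyhedral set. Let $\psi$ be ℚ-PL on $\overline U$ and good on $U$, with $\psi>u$ on $\partial U$. We claim that $\psi\ge u$ on $U$.

By compactness, some $\varphi\in\mathcal F$ satisfies $\varphi<\psi$ on $\partial U$. Replacing $\varphi$ by $\min(\varphi,\psi)$ on $U$ gives a member of $\mathcal F$, and the claim follows.

*Step 2: $u$ is convex on each closed cell.* Let $[p,q]$ be a segment of rational direction in a cell. In each cell containing it, choose lattice coordinates $(\xi,\eta)$, up to translation, in which the segment is $[0,l]\times\{0\}$. Let $U$ be the union of the open segment and the parts $0<\xi<l$ of these open cells.

Let $\ell(\xi)$ be affine with rational non-integer slope, and suppose $\ell>u$ at $p$ and $q$. By upper semicontinuity, $\psi=\ell(\xi)+\Lambda|\eta|$ exceeds $u$ on $\partial U$ for a large integer $\Lambda$. By Lemma 2.1(b), $\psi$ has no pits in $U$. So $u\le\ell$ on $[p,q]$ by Step 1.

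This proves convexity along segments of rational direction. For any other segment, rotate it slightly about the inner point in question and use upper semicontinuity at its ends.

*Step 3: $u$ satisfies (∗).* Let $u(z)>-\infty$, and fix a fan at $z$. Choose rational non-integers $a_\rho>u'(z;\rho)$. Let $\psi$ be linear on the cones, with slopes $a$ and $\psi(z)=u(z)$.

For small $t>0$ we have $\psi>u$ at all points $z+t\rho$. By Step 2, there is an $\varepsilon>0$ with $\psi-\varepsilon>u$ on the boundary of the star spanned by these points. By Lemma 2.1(b), $\psi$ has no pit in this star except possibly $z$. Since $\psi(z)-\varepsilon<u(z)$, Step 1 shows that **$\psi$ is not good at $z$**.

In particular, some integer vector $B\le a$ satisfies $D_z+MB\ge0$. By (2.1) there are only finitely many such $B$. Letting $a$ decrease to $u'(z;\cdot)$ gives (∗).

*Step 4: conclusion.* By Lemma 3.1, $u$ is a section. Suppose $u$ is affine near some $p\in P$. Apply Step 3 at $p$ with the quadrant fan and $a_\rho=u'(p;\rho)+\frac12$. The resulting $\psi$ has a simple pit at $p$, so it is good there. This contradicts Step 3. Hence $P\subset\operatorname{supp}(D+\operatorname{div}u)$, although $P$ blocks $D$. ∎

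*Proof of Theorem A.* By Lemma 3.2, a smallest blocking set can be moved into the open cells. Proposition 3.3 then gives a function with at most $h^0(D)$ pits, all simple.

Conversely, suppose all pits of $\varphi$ are simple, and let $s$ be a section. A point $x$ minimizing $\varphi-s$ is a pit, at which $s$ plus a constant touches $\varphi$. So $s$ is affine near $x$, and $x\notin\operatorname{supp}(D+\operatorname{div}s)$. Thus the pits, if finite in number, block $D$. ∎

## 4. The index formula

A *unimodular subdivision* $Y$ of $X$ is a triangulation refining $X$ whose triangles, for some $N$, are unimodular for the lattice $\frac1N\mathbb Z^2$. It determines a fan at each of its vertices. Every subdivision with rational vertices has a unimodular refinement: choose $N$ suitably and triangulate using all lattice points.

We multiply lengths and function values by $N$. A function linear on the triangles of $Y$ then has slope $\varphi(w)-\varphi(v)$ along the edge $vw$.

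**Proposition 4.1.** *Let $D$ be Cartier and supported on the edges of $Y$. Let $\varphi$ be linear on the triangles of $Y$, with no edge of integer slope. Then*
$$\sum_v\operatorname{ind}_\varphi(v)=\mathrm{RR}(D).$$

*Proof.* We first show that the sum does not depend on $\varphi$. It suffices to cross a wall on which exactly one edge $vw$ has integer slope. Let $A_v$ and $A_w$ be the vectors $\gamma+\lfloor a\rfloor$ at a point $\varphi$ of the wall.

On the triangles $vwu_j$, let $f$ be linear, equal to $\varphi$ at $v$ and $w$, and satisfy
$$f(u_j)=\varphi(v)+\lfloor\varphi(u_j)-\varphi(v)\rfloor=\varphi(w)+\lfloor\varphi(u_j)-\varphi(w)\rfloor .$$
The coefficient $k$ of $vw$ in $D+\operatorname{div}f$ equals both $(M_vA_v)_w$ and $(M_wA_w)_v$. On one side of the wall the two vectors are $(A_v-e_w,A_w)$. On the other side they are $(A_v,A_w-e_v)$. By (2.2), both sides contribute $\chi_v(A_v)+\chi_w(A_w)-k-1$.

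We may therefore take $\varphi$ small and injective on the vertices. Let $S$ be the set of lower neighbours of $v$, and let $e(S)$ be the number of edges of the link with both ends in $S$. Expanding $\chi_v(\gamma_v-\mathbf 1_S)$ gives
$$\operatorname{ind}_\varphi(v)=\big(1-|S|+e(S)\big)+\tfrac12\gamma_v\cdot(D_v-K_v)+\Big(\tfrac12\sum_wD(vw)-\sum_{w\in S}D(vw)\Big).$$
Sum over $v$. The first term counts each simplex, with sign, at its highest vertex, and gives $\chi(X)$. The second gives $\frac12D\cdot(D-K)$. The third gives $0$. ∎

## 5. Proofs of Theorems B and C

Let $P$ block $D$ and pierce $X$, and let $Q$ block $K-D$. By Lemma 3.2 we may assume that $P$ and $Q$ are disjoint and lie in open cells. Proposition 3.3 gives two ℚ-PL functions:

- $\varphi_0$, whose pits are simple and lie in $P$;
- $\varphi_2$, whose peaks are simple and lie in $Q$.

We will combine them into one function whose indices can be bounded.

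### 5.1 A common triangulation

We first reduce to rational data. Refine $\Pi$, using rational slopes, so that $\varphi_0$ and $\varphi_2$ are affine on each polygon and the points of $P\cup Q$ are vertices. Move the vertices within their faces of $X$, and vary the function values, keeping all edge directions and all gradients fixed.

These constraints are linear with rational coefficients, so they have rational solutions arbitrarily near the given one. Such a perturbation carries $\Pi$, $D$, $P$ and $Q$ along and preserves all germs. It therefore preserves $\mathrm{RR}(D)$, the piercing property, and the stated properties of $\varphi_0$ and $\varphi_2$. If $D$ has rational vertices, we choose $\Pi$ rational and keep it fixed.

Now choose a rational triangulation refining all these data. Choose it also to refine, at each vertex $v$ of $X$, a fan of defect $\delta(v)$. Take its barycentric subdivision, then a unimodular refinement, and then repeatedly cut every triangle into four at its edge midpoints. After enough midpoint subdivisions, and at least one, the resulting $Y$ has the following properties.

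- **(Y1)** No two vertices of $\Pi$ are adjacent in $Y$. Each edge of $\Pi$ has an inner vertex outside the closed star of any prescribed vertex of $Y$.
- **(Y2)** A vertex inside an edge of $\Pi$ has a neighbour inside each cell containing that edge. All neighbours of a point of $P$ lie in its open cell.
- **(Y3)** The vertices inside a cell span a connected graph, which stays connected when any one vertex is deleted.

Property (Y1) and the second part of (Y2) hold because the mesh is small. From the barycentric subdivision onwards, each triangle meets the 1-skeleton of $\Pi$ in a single face or not at all. This gives the first part of (Y2). It also shows that an open cell deformation retracts onto the subcomplex spanned by its inner vertices, which is therefore connected.

To finish (Y3), it suffices to show that the inner neighbours of each inner vertex $z$ span a connected graph. If $z$ predates the last midpoint subdivision, its whole link is inner. Otherwise $z$ is the midpoint of an edge $yy'$ with $y'$ inner. Its link is a hexagon, in which $y'$ and its two neighbours are inner. The next two vertices of the hexagon are adjacent to these. The last vertex is $y$, and if $y$ is inner then the whole hexagon is inner.

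### 5.2 Low and high vertices

From now on all functions are linear on the triangles of $Y$. At each vertex $v$ of $\Pi$, fix an upper set $\mathcal T_v$ with $\chi_v\le\delta(v)$ on its rim. This is possible by Lemma 2.2.

A vertex $v$ of $Y$ is *low* for $\varphi$ if it is a pit, and *high* if it is a peak, with two modifications:

- A simple pit in $P$ is not low, and a simple peak in $Q$ is not high.
- At a vertex of $\Pi$ with slope vector $a$, being low also requires $\gamma_v+\lfloor a\rfloor\in\mathcal T_v$. Being high also requires $\gamma_v+\lceil a\rceil-\mathbf 1\notin\mathcal T_v\cup\partial\mathcal T_v$.

Thus $\varphi_0$ has no low vertex, and $\varphi_2$ has no high vertex.

Being low is a closed condition on $a$, and it is preserved when $a$ increases. It holds when all slopes are very positive. By (2.1), it fails when all slopes are very negative. The reverse statements hold for being high. So there are real thresholds $T_v(\varphi)$ and $S_v(\varphi)$, depending only on the values at the neighbours of $v$, such that
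$$v\text{ is low}\iff\varphi(v)\le T_v(\varphi),\qquad v\text{ is high}\iff\varphi(v)\ge S_v(\varphi).$$
Both thresholds are nondecreasing in $\varphi$ and commute with adding constants. Hence they are continuous.

**Lemma 5.1.** *Suppose $v$ is both low and high for $\varphi$.*

(a) *If $v$ is inside a cell, then $\varphi$ is affine with integer gradient on the star of $v$, and $v\notin P$.*

(b) *If $v$ is inside an edge $e$ of $\Pi$, then on at least two cells containing $e$, the function $\varphi$ is affine with integer gradient near $v$.*

(c) *If $v$ is a vertex of $\Pi$, then at least two edges of $Y$ at $v$ have integer slope.*

*Proof.* There are PL germs $s\le\varphi\le t$, equal at $v$, with $D+\operatorname{div}s\ge0$ and $K-D-\operatorname{div}t\ge0$. On each cell, $s$ is convex and $t$ is concave.

In (a), this forces $s=\varphi=t$ to be affine. The pit is then simple, so $v\notin P$.

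In (b), it forces $s$ and $t$ to be equal and linear along $e$. Both germs are then affine on each half-plane. The inward slopes $n_j$ of $t-s$ are nonnegative integers. Since $\operatorname{div}(t-s)\le K$, we have $\sum_jn_j\le d-2$, where $d$ is the number of cells containing $e$. So at least two of the $n_j$ vanish.

In (c), if at most one slope were an integer, then $\gamma_v+\lceil a\rceil-\mathbf 1$ would lie in $\mathcal T_v\cup\partial\mathcal T_v$. ∎

### 5.3 Raising the low vertices

Call a function *generic* if its vertex values are rational and pairwise distinct modulo $\mathbb Z$.

**Proposition 5.2.** *Some generic function has no low vertex and no high vertex.*

*Proof.* Subtract a constant from $\varphi_2$ and perturb it. This gives a generic $\psi_1<\varphi_0$ with no high vertex.

If $\psi_k$ has a low vertex $v$, put
$$m_k=\min\big(S_v(\psi_k),\varphi_0(v)\big)>\psi_k(v).$$
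Form $\psi_{k+1}$ by raising the value at $v$ into the interval $(m_k-1/k,\,m_k)$, keeping the function generic. Then $\psi_{k+1}<\varphi_0$. By monotonicity of the thresholds, $\psi_{k+1}$ has no high vertex. It remains to show that this process stops.

Suppose it does not. Then $\psi_k$ increases to a limit $\psi\le\varphi_0$. Let $R$ be the nonempty set of vertices raised infinitely often. For $v\in R$, continuity gives
$$\psi(v)\le T_v(\psi)\le T_v(\varphi_0)<\varphi_0(v),\qquad \psi(v)=\min\big(S_v(\psi),\varphi_0(v)\big).$$
So every vertex of $R$ is both low and high for $\psi$.

Fix a vertex of $R$. Let $W$ be the set of vertices at which $\psi$ has the same value modulo $\mathbb Z$, and put $R_0=R\cap W$. Outside $R$ the values are eventually constant, so they remain pairwise distinct modulo $\mathbb Z$. Hence **$W\setminus R_0$ contains at most one vertex**. Call it $z$, if it exists. Note that an edge of integer slope from a vertex of $R_0$ ends in $R_0$ or at $z$.

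Call a cell *level* if its interior contains a vertex of $R_0$. By Lemma 5.1(a) and (Y3), all inner vertices of a level cell other than $z$ lie in $R_0$.

*There is a level cell.* If $R_0$ contains a vertex of $\Pi$, then by Lemma 5.1(c) and (Y1) it also contains a vertex that is not one. If $R_0$ contains a vertex inside an edge of $\Pi$, then Lemma 5.1(b) and (Y2) give two vertices of $W$ inside cells. One of them is not $z$.

*Each edge $e$ of a level cell $\sigma$ lies in at least two level cells.* By (Y1), choose a vertex $v$ inside $e$ that is neither equal nor adjacent to $z$. It has a neighbour inside $\sigma$, and that neighbour lies in $R_0$. So $v\in R_0$ by Lemma 5.1(a). Lemma 5.1(b) and (Y2) now give two level cells containing $e$.

An edge of $\Pi$ inside a triangle of $X$ lies in exactly two cells. So the union of the level cells consists of whole triangles of $X$, and it is a shell. Since $P$ pierces $X$, some $p\in P$ lies inside a level cell.

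By Lemma 5.1(a), $p\notin R$, so $p=z$. By (Y2), all neighbours of $p$ are inner vertices belonging to $R_0$. Applying Lemma 5.1(a) to these neighbours shows that $\psi$ is affine with integer gradient on the star of $p$.

For large $k$ we have $\psi_k(p)=\psi(p)$ and $\psi_k\le\psi$. So $p$ is a peak of $\psi_k$. As $p\notin Q$, it is high for $\psi_k$. This is a contradiction. ∎

*Proof of Theorem B.* Take the function given by Proposition 5.2. By Lemmas 2.2 and 2.3, its index is:

- at most $1$ at the points of $P\cup Q$;
- at most $\delta(v)$ at each vertex $v$ of $X$;
- at most $0$ at every other vertex of $Y$.

Proposition 4.1 gives (1.4). For the first inequality of the theorem, take smallest blocking sets and add at most $c(X)$ points to $P$ so that it pierces.

Now let $X$ be a closed surface. Then $K=0$, and $X$ is the only shell. If $P\ne\emptyset$, it pierces after a small perturbation. If $Q\ne\emptyset$, exchange $D$ and $-D$. It remains to prove Proposition 5.2 when $P=Q=\emptyset$.

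Suppose the process does not stop, and keep the notation above. At $v\in R_0$, the slope vector $a$ of $\psi$ satisfies $B\le a\le B'$ for integer vectors with $D_v+MB\ge0\ge D_v+MB'$. Pairing with $h$ gives $B=a=B'$. So $a$ is integral and $D_v+Ma=0$.

The graph of $Y$ stays connected after deleting $z$, so every other vertex lies in $R_0$. Every edge then has an end in $R_0$, and $\psi$ is a section of $D$. A minimum point of $\varphi_0-\psi$ is a pit of $\varphi_0$. But $\varphi_0$ has no pits, because $P=\emptyset$. ∎

### 5.4 The exact identity

A *Morse function* for $D$ is a ℚ-PL function as in Proposition 4.1, on any unimodular subdivision supporting $D$, with two properties. First, all its pits and peaks are simple. Second, at each vertex the *saddle multiplicity*
$$[v\text{ is a pit}]+[v\text{ is a peak}]-\operatorname{ind}_\varphi(v)$$
is nonnegative. Let $m_0$ and $m_2$ be the numbers of pits and peaks, and let $m_1$ be the total saddle multiplicity. Define $h^1(D)$ as the minimum of $m_1$ over all Morse functions.

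Call $X$ *tame* if each vertex has a fan in which every integer vector $B\le0$ with $K_v+MB\ge0$ has at least two zero entries. This condition passes to refinements by Lemma 2.1(a). At points other than vertices it holds automatically, by convexity.

Closed surfaces are tame by (2.1). Products of two graphs are tame: if the first factor has rays $\rho_1,\dots,\rho_m$ at the vertex, the condition gives $\sum_iB_{\rho_i}\ge2-m$.

*Proof of Theorem C.* Take smallest blocking sets $P$ and $Q$, and let $Y$ also refine the fans witnessing tameness. Repeat §§5.2–5.3, omitting the conditions involving $\mathcal T_v$ from the definitions of low and high.

Only Lemma 5.1(c) needs a new proof. If $v$ is both a pit and a peak, there are integer vectors $B_1\le a$ and $B_2\le-a$ with $K_v+M(B_1+B_2)\ge0$. By tameness $B_1+B_2$ has two zero entries, and $a$ is integral at both.

We obtain a generic function whose pits are simple and lie in $P$, and whose peaks are simple and lie in $Q$. Here we use Lemma 2.1(b) to exclude pits and peaks away from the vertices. By Lemma 2.3 this is a Morse function.

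By Theorem A, every Morse function has $m_0\ge h^0(D)$ and $m_2\ge h^0(K-D)$. Ours therefore attains both bounds. By Proposition 4.1, every Morse function has $m_1=m_0+m_2-\mathrm{RR}(D)$. So ours also minimizes $m_1$, and the identity follows. ∎

## 6. Proof of Theorem D

Start with the boundary of a tetrahedron. To each of its edges $vw$ attach four new triangles $vwx$, each with its own new apex $x$. Put
$$b(v,w)=b(w,v)=-3,\qquad b(v,x)=b(w,x)=-1,\qquad b(x,v)=b(x,w)=0 .$$
This is the tropical complex of the degeneration $x_0x_1x_2x_3+tF=0$, for a general quartic $F$, after blowing up the 24 nodes of the total space.

At an apex, $M_x$ is the intersection matrix of the two rulings of $\mathbb P^1\times\mathbb P^1$. At a vertex of the tetrahedron, $M_v$ comes from $\mathbb P^2$ blown up at four points on each side of a triangle of lines. It is the intersection matrix of the three lines and the twelve exceptional curves. So $X$ is a tropical surface with connected links, and $\delta(X)=0$.

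The tetrahedron is the only shell, so $c(X)=1$. Also $\chi(X)=2$. We have $K=\operatorname{div}f$, where $f$ is linear on triangles, equal to $1$ at the apexes and to $0$ on the tetrahedron.

Fix an edge $vw$ of the tetrahedron and two apexes $x,x'$ over it. Let
$$D=[vx]-[vx'].$$
This divisor is Cartier, with $\gamma_v=e_{x'}-e_x$, $\gamma_x=e_w$ and $\gamma_{x'}=-e_w$. Hence $D^2=-2$ and $D\cdot K=0$, so $\mathrm{RR}(D)=1$.

Suppose $s$ is a section of $D$. Let $B_{yz}$ be its slope at a vertex $y$ along the edge towards $z$. Convexity and Lemma 2.1 give
$$B_{yz}+B_{zy}\le0,\qquad D_y+M_yB_y\ge0. \tag{6.1}$$

Let $y,z,z',z''$ be the vertices of the tetrahedron, in any order. In the second inequality of (6.1), add the row of $z$ to the rows of the four apexes over $yz$. The coefficients of $D$ cancel, leaving
$$B_{yz}+B_{yz'}+B_{yz''}\ge0 .$$
By the first inequality of (6.1), the sum of these expressions over the four choices of $y$ is at most $0$. So all the inequalities used are equalities.

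In particular, put $m=B_{vw}=-B_{wv}$. For every apex $y$ over $vw$, the rows of $y$ at $v$ and at $w$ give
$$B_{vy}=D(vy)+m,\qquad B_{wy}=-m .$$
At the apex $y$, (6.1) says $B_{yv}\ge0$ and $D(vy)+B_{yw}\ge0$. Therefore
$$0\le D(vy)+B_{yw}\le D(vy)-B_{wy}=D(vy)+m=B_{vy}\le-B_{yv}\le0 .$$
So $m=-D(vy)$ for every apex $y$ over $vw$. Taking $y=x$ gives $m=-1$, and taking $y=x'$ gives $m=1$. This is a contradiction.

Thus $h^0(D)=0$. Exchanging $x$ and $x'$ gives $h^0(-D)=0$. Since $K\sim0$, also $h^0(K-D)=0$. So (1.3) fails, and the first inequality of Theorem B is an equality. ∎

I do not know whether the loss $c(X)$ can be attained when $c(X)>1$, or whether the term $\delta(X)$ is necessary. The question of Baker and Norine in dimensions three and higher is not addressed here.
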